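\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{df}}

\title{Exact and Adaptive Posterior Concentration Rates\\ for Bayesian Penalized Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bayesian penalized splines are known to concentrate at the minimax rate, up to a logarithmic factor, when the order $q$ of the penalty equals the smoothness of the regression function and the hyperprior on the smoothing variance is tuned to it. We remove the logarithmic factor, the matching condition and the tuning. With a fixed Inverse Gamma or Scaled Beta Prime hyperprior, the usual partially improper prior attains the rate $n^{-\beta/(2\beta+1)}$ for every smoothness $\beta\in(0,q]$. The residual variance may be unknown, the design is arbitrary, and the knots only need to be fine enough. The result follows from a finite-sample oracle inequality for arbitrary hyperpriors, and it extends to additive models. The key tool is a new bound for the effective degrees of freedom that holds for all designs and all knots. For regular designs we prove matching lower bounds. They characterize the fixed hyperpriors that are minimax, give the exact rates of the common hyperprior families, and show that no hyperprior extends the range of adaptation beyond $q$.
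\end{abstract}

\section{Introduction}

Bayesian penalized splines \citep{LB04,WO08} are a standard component of modern regression models. The unknown function is expanded in a large spline basis. A Gaussian prior penalizes its $q$th derivative, and a hyperprior on the smoothing variance $\tau^2$ lets the data decide how strong the penalty is.

The asymptotic theory of the approach was started by \citet{BK21,BK26}.\footnote{Statements and labels quoted from this work refer to the 2021 arXiv version.} Their main theorem gives the posterior concentration rate $n^{-q/(2q+1)}(\log n)^{1/2}$ for $f_0\in C^q([0,1])$. It assumes a regular design, equidistant knots, a known residual variance and a proper version of the prior; an extension to unknown variance is outlined. The hyperprior has to depend on $n$ and has to put exponentially small mass above $n^{-1/(2q+1)}$. This excludes the Inverse Gamma and Scaled Beta Prime families. It also leaves open whether the method adapts to unknown smoothness, which is the purpose of the hyperprior.

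In this paper we determine when it does. In particular, the two excluded families attain the minimax rate, with no logarithmic factor, over the whole range $0<\beta\le q$. In contrast, Gamma, Weibull and Uniform hyperpriors can lose a power of $n$ for rough functions.

The main difficulty is that a heavy-tailed hyperprior does not rule out large values of $\tau^2$, so the marginal likelihood has to do this. The marginal likelihood hardly reacts to directions with small prior variance, but many such directions together can make the posterior wide. The usual remedy is to assume bounds on the decay of the eigenvalues of the prior covariance from both sides. Such bounds fail for general designs. We show that for splines no such assumption is needed.

\subsection{Related literature}

Apart from \citet{BK21}, the closest results concern Gaussian priors with a data-driven scale. In the white noise model, \citet{SVZ13} found that such priors adapt up to a maximal smoothness and then saturate. A related effect for smoothing splines goes back to \citet{Wah85}. \citet{SV15} proved an oracle inequality and adaptive rates in fixed design regression. They assume a known variance, a proper Gaussian prior, an Inverse Gamma hyperprior and conditions on the eigenvalues, such as two-sided polynomial decay. \citet{RS17} gave oracle upper and lower bounds in general models under testing and hyperprior conditions, up to slowly diverging factors. \citet{SK17} treated empirical Bayes smoothing splines on an equidistant design.

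The form of our oracle rate and the threshold $\beta=q$ are to be expected from these papers. What is new is that we need no condition on the design or the spectrum, that the variance is unknown, and that the hyperprior is arbitrary, both in the oracle inequality and in the saturation theorem.

Adaptation can also be obtained by putting a prior on the number of knots. \citet{LPJ23} combine such a prior with a roughness penalty and reach the minimax rate up to a logarithmic factor. They note that adaptation had not been established for Bayesian penalized splines themselves. For frequentist penalized splines see \citet{CKO09} and \citet{Xia19}.

\subsection{Main contributions of this paper}

\begin{itemize}\setlength\itemsep{0em}
\item We prove a finite-sample oracle inequality for any design, any knots, any hyperprior and unknown variance (Theorem~\ref{th:oracle}). It gives adaptive minimax rates for $0<\beta\le q$, also in additive models (Theorems~\ref{th:rate} and~\ref{th:add}).
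\item We bound the effective degrees of freedom in terms of the large eigenvalues alone (Proposition~\ref{pr:spec}). This is what removes the assumptions on the design.
\item For regular designs, we show that our condition on the hyperprior is also necessary (Theorem~\ref{th:nec}), and we find the exact rates of the usual families (Corollary~\ref{co:fam}).
\item We show that the range $\beta\le q$ cannot be enlarged (Theorem~\ref{th:sat}). For Inverse Gamma and Scaled Beta Prime hyperpriors, the oracle rate is exact at individual functions (Theorem~\ref{th:ind}).
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prior} introduces the prior and the posterior, and Section~\ref{sec:spec} presents the key tool. Section~\ref{sec:upper} contains the concentration rates and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:disc} is a discussion. The proofs are in the Supplement at the end of the paper.

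\section{Bayesian penalized splines}\label{sec:prior}

We observe
\begin{equation}\label{eq:model}
Y_i=f_0(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{iid}{\sim}N(0,\sigma_0^2),\qquad i=1,\dots,n,
\end{equation}
at fixed points $0\le x_1\le\dots\le x_n\le1$. Ties are allowed.

\subsection{Preliminaries}

We write $f^n=(f(x_1),\dots,f(x_n))^\top$, $|\cdot|$ for the Euclidean norm, and $\|f\|_n=|f^n|/\sqrt n$. Symmetric matrices are compared in the positive semidefinite order. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\cS$ be the space of splines of order $m\ge2$ with simple knots $0=\xi_0<\dots<\xi_{k_0+1}=1$. Its dimension is $d=m+k_0$, which may exceed $n$, and its mesh width is $h=\max_j(\xi_{j+1}-\xi_j)$. Fix $q\in\{1,\dots,m-1\}$ and let $\cP_{q-1}$ be the polynomials of degree less than $q$. We assume that $n>q$ and that at least $q$ design points are distinct. Without the latter the posterior is improper.

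For $\beta>0$ and $r=\lceil\beta\rceil-1$, the H\"older ball $\cH^\beta(L)$ consists of all $f\in C^r([0,1])$ with $|f^{(r)}(x)-f^{(r)}(x')|\le L|x-x'|^{\beta-r}$ for all $x,x'$. The union over $L$ is $\cH^\beta$. In particular, $C^q([0,1])\subset\cH^q$.

\subsection{The prior}

The roughness penalty is a quadratic form $J$ on $\cS$ such that, for some $\kappa\ge1$,
\begin{equation}\label{eq:J}
\kappa^{-1}\int_0^1(f^{(q)})^2\le J(f)\le\kappa\int_0^1(f^{(q)})^2,\qquad f\in\cS.
\end{equation}
O-splines are the case $\kappa=1$. P-splines use equidistant knots and translates of one B-spline, and they penalize the $q$th differences $\nabla^qb$ of the coefficient vector $b$. For them, $J(f)=h^{1-2q}|\nabla^qb|^2$ satisfies \eqref{eq:J} with $\kappa$ depending only on $m$. Indeed, $f^{(q)}$ has coefficients $h^{-q}\nabla^qb$ in the B-splines of order $m-q$, and those that do not vanish on a given knot interval are linearly independent there.

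The prior for the B-spline coefficients $b\in\R^d$ of $f$ and for the two variances is
\begin{equation}\label{eq:prior}
p(b\mid\tau^2)\propto(\tau^2)^{-(d-q)/2}\exp\{-J(f)/(2\tau^2)\},\qquad\tau^2\sim\pi,\qquad\sigma^2\sim\nu,
\end{equation}
with $\sigma^2$ independent of $(b,\tau^2)$. Here $\pi$ and $\nu$ are arbitrary probability measures on $(0,\infty)$. A known variance corresponds to $\nu=\delta_{\sigma_0^2}$.

\subsection{The conditional and the marginal posterior}

Let $e_1,\dots,e_{d-q}$ be a $J$-orthonormal basis of a complement of $\cP_{q-1}$ in $\cS$. Under \eqref{eq:prior}, $f$ is the sum of a polynomial with a flat prior and of $\tau\sum_j\zeta_je_j$, where the $\zeta_j$ are independent standard normal. Let $H$ be the orthogonal projection of $\R^n$ onto $\{g^n:g\in\cP_{q-1}\}$. Let the $N=n-q$ columns of $U$ be an orthonormal basis of its kernel. Put
\[
X=U^\top Y,\qquad\theta=U^\top f^n,\qquad\theta_0=U^\top f_0^n,\qquad A=\sum_jU^\top e_j^n(e_j^n)^\top U.
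\]
A priori, $Hf^n$ is flat and independent of $\theta\mid\tau^2\sim N(0,\tau^2A)$. For $\eta=(\sigma^2,\tau^2)$ define
\[
V_\eta=\sigma^2I+\tau^2A,\qquad S_\eta=I-\sigma^2V_\eta^{-1},
\]
and let $\varphi_V$ be the density of $N(0,V)$. By Gaussian conjugacy, the posterior of $\eta$ is proportional to $\varphi_{V_\eta}(X)\,\nu(d\sigma^2)\pi(d\tau^2)$. The integral of this expression is a probability density in $X$, so it is almost surely finite. Given $\eta$, a posterior draw satisfies
\begin{equation}\label{eq:draw}
H(f^n-f_0^n)=H\varepsilon+\sigma Hz'',\qquad\theta-\theta_0=-(I-S_\eta)\theta_0+S_\eta z+\sigma S_\eta^{1/2}z'.
\end{equation}
Here $z=X-\theta_0$, and $z',z''$ are standard normal vectors independent of everything else. Finally, $n\|f-f_0\|_n^2=|H(f^n-f_0^n)|^2+|\theta-\theta_0|^2$.

\section{The Demmler--Reinsch spectrum}\label{sec:spec}

Let $a_1\ge a_2\ge\dots\ge0$ be the eigenvalues of $A$. If a Demmler--Reinsch basis in the sense of \citet{BK21} exists, the positive $a_j$ are $n$ times the reciprocals of its positive eigenvalues. We do not need it to exist. For $t>0$ let
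\[
\df(t)=\sum_j\frac{ta_j}{1+ta_j},\qquad\Lambda(t)=\sum_j\log_+(ta_j),\qquad k(t)=(nt)^{1/(2q)}.
\]
The effective degrees of freedom $\df(\tau^2/\sigma^2)=\tr S_\eta$ measure the spread of the posterior. The sum $\Lambda(t)$ involves only eigenvalues with $ta_j>1$, and these are the ones that the marginal likelihood controls well.

\begin{proposition}[Degrees of freedom]\label{pr:spec}
There is a constant $C=C(m,\kappa)$ such that for all designs, all knots and all $t>0$:
\begin{enumerate}[a)]
\item $a_j\le Cnj^{-2q}$ for all $j$, and hence $\df(t)\le\log\det(I+tA)\le Ck(t)$.
\item $\df(t)\le C\{\Lambda(t)+\log n\}$.
\end{enumerate}
The same holds if $H$ projects onto a larger space of dimension $\varrho$, with $C=C(m,\kappa,\varrho)$.
\end{proposition}

Part a) follows from the partition method of \citet{BS67}. Part b) is the new ingredient. It does not follow from a): a matrix with $n/2$ eigenvalues equal to $1/t$ and all others zero has $\df(t)=n/4$ and $\Lambda(t)=0$.

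The bias and the complexity that belong to $\tau^2=t$ are measured by
\[
\cB(t)=\min_{g\in\cS}\Big\{\frac{|f_0^n-g^n|^2}{\sigma_0^2}+\frac{J(g)}t\Big\}=\theta_0^\top(\sigma_0^2I+tA)^{-1}\theta_0,\qquad\cD(t)=\log\det(I+tA/\sigma_0^2).
\]
The two expressions for $\cB$ agree by the ridge regression formula. The function $\cB$ is nonincreasing and $\cD$ is nondecreasing.

\begin{proposition}[Bias]\label{pr:bias}
Let $0<\beta\le q$ and $f_0\in\cH^\beta(L)$. For all designs, all knots and all $t>0$,
$\cB(t)\le Cn\{k(t)^{-2\beta}+h^{2\beta}\}$ with $C=C(m,\kappa,\sigma_0,L)$.
\end{proposition}

\section{Posterior concentration rates}\label{sec:upper}

\subsection{Assumptions}

The oracle inequality needs nothing beyond Section~\ref{sec:prior}. For the asymptotic statements, the design, the knots and the hyperprior $\pi=\pi_n$ may depend on $n$. Let $0<\beta\le q$ and $\epsilon_n^*=n^{-\beta/(2\beta+1)}$, which is the minimax rate \citep{Sto82}. For a candidate rate $\epsilon_n$ with $\epsilon_n^*\le\epsilon_n\to0$, put
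\[
K_n=n\epsilon_n^2,\qquad s_n=n^{-1}\epsilon_n^{-2q/\beta},\qquad t_n=n^{-1}K_n^{2q}.
\]
Then $s_n\le t_n$. For $\epsilon_n=\epsilon_n^*$ both are equal to $n^{(2q-2\beta-1)/(2\beta+1)}$.

\begin{itemize}
\item[A1)] The numbers $m,q,\kappa,\sigma_0$ are fixed. Either $\nu=\delta_{\sigma_0^2}$, or $\nu$ is fixed and has a density that is positive and continuous at $\sigma_0^2$.
\item[A2)] The mesh width satisfies $h=O(n^{-1/(2\beta+1)})$.
\item[A3)] There is a constant $C$ such that $\pi_n([s_n/C,Ct_n])\ge e^{-CK_n}$ for all large $n$.
\end{itemize}
The next assumption is used only for lower bounds. It implies A2).
\begin{itemize}
\item[A4)] There are $c_0>0$ and a sequence $\omega_n$ with $n^{1/(2\beta+1)}=o(\omega_n)$ and $h\le1/\omega_n$ such that every interval in $[0,1]$ of length $\ell\ge1/\omega_n$ contains between $c_0n\ell$ and $n\ell/c_0$ design points.
\end{itemize}
The assumptions of \citet{BK21} on the knots and the design imply A4) for $\beta=q$.

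We say that the posterior \emph{concentrates at rate $\epsilon_n$ over $\cH^\beta$} if for every $L$ there is an $M$ with
\[
\sup_{f_0\in\cH^\beta(L)}\E_0\,\Pi\big(\|f-f_0\|_n+|\sigma^2-\sigma_0^2|>M\epsilon_n\mid Y\big)\to0.
\]

\subsection{Main theorem and sketch of the proof}

Let $\nu_n=\nu([\sigma_0^2,(1+1/n)\sigma_0^2])$ and
\[
r_n(f_0)=\inf_{0<s\le t}\big\{\cB(s)+\cD(t)-\log\pi([s,t])\big\}-\log\nu_n+\log n.
\]

\begin{theorem}[Oracle inequality]\label{th:oracle}
There are constants $c,C>0$, depending only on $m$ and $\kappa$, with the following property. For every design, all knots, all $\pi,\nu,f_0,\sigma_0$, and every $y$ with $r_n(f_0)\le y\le cn$,
\begin{equation}\label{eq:oracle}
\E_0\,\Pi\Big(\frac{\|f-f_0\|_n^2}{\sigma_0^2}+\Big(\frac{\sigma^2}{\sigma_0^2}-1\Big)^2>\frac{Cy}n\ \Big|\ Y\Big)\le Ce^{-y}.
\end{equation}
\end{theorem}

\begin{theorem}[Rates]\label{th:rate}
Under A1)--A3), the posterior concentrates at rate $\epsilon_n$ over $\cH^\beta$.
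\end{theorem}

\paragraph{Sketch of the proof.} We work with the marginal model $X\sim N(0,V_\eta)$, in which the prior is proper. A lower bound for the evidence and a bracketing argument show that the posterior selects $\eta$ for which $N(0,V_\eta)$ is within Bhattacharyya distance $O(y)$ of the true law of $X$. This controls the bias in \eqref{eq:draw} and the sum $\Lambda$. Proposition~\ref{pr:spec}b) converts the bound on $\Lambda$ into a bound on the degrees of freedom. That bound controls the two random terms in \eqref{eq:draw}. It also shows that most eigenvalues of $V_\eta$ are close to $\sigma^2$, which identifies the residual variance. Theorem~\ref{th:rate} then follows from Propositions~\ref{pr:spec}a) and~\ref{pr:bias}. The details are in Section~\ref{sup:B}.

\subsection{Hyperpriors and their exact rates}

We consider the five families studied by \citet{BK21}. Up to normalization, their densities are:
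\begin{itemize}\setlength\itemsep{0em}
\item Inverse Gamma: $t^{-\alpha-1}e^{-\gamma/t}$.
\item Scaled Beta Prime: $t^{\alpha-1}(1+t/\gamma)^{-\alpha-\alpha'}$. This includes a half-Cauchy prior on $\tau$.
\item Weibull: $t^{\alpha-1}e^{-(\gamma t)^\alpha}$.
\item Gamma: $t^{\alpha'-1}e^{-\gamma t}$. For this family we set $\alpha=1$.
\item Uniform: constant on $(0,\gamma)$. For this family we set $\alpha=\infty$.
\end{itemize}

\begin{corollary}\label{co:fam}
Under A1) and A2), the posterior concentrates over $\cH^\beta$ at the following rates.
\begin{enumerate}[a)]
\item Fixed Inverse Gamma or Scaled Beta Prime hyperprior: $\epsilon_n^*$, for every $\beta\in(0,q]$.
\item Fixed Weibull, Gamma or Uniform hyperprior: $\epsilon_n^*$ if $\beta\ge q-\frac12-\frac1{2\alpha}$, and otherwise
\[
n^{-\beta(1+\alpha)/(2\beta+2q\alpha)},\qquad\text{read as } n^{-\beta/(2q)}\text{ for }\alpha=\infty.
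\]
\item The hyperpriors of \citet[Corollary 4.2]{BK21}, for $\beta=q$ and with $K_n^*=n^{1/(2q+1)}$: the rate is $\epsilon_n^*$ for the Uniform hyperprior with $\gamma=c/K_n^*$. It is $\epsilon_n^*(\log n)^{1/(2+2\alpha)}$ for the Weibull and Gamma hyperpriors with $\gamma=cK_n^*(K_n^*\log n)^{1/\alpha}$.
\end{enumerate}
Suppose that A4) holds. Whenever the stated rate differs from $\epsilon_n^*$, the posterior does not concentrate over $\cH^\beta$ at any rate of smaller order.
\end{corollary}

For example, take the Weibull hyperprior with shape $1/2$ of \citet{KK16}, a regular design and $q=2$. With a fixed scale it is minimax exactly for $\beta\in[1/2,2]$. With the scale in c), its exact rate for $\beta=2$ is $n^{-2/5}(\log n)^{1/3}$.

\subsection{General remarks}

\begin{itemize}
\item Assumption A2) does not limit the number of knots from above and does not restrict their spacing otherwise. If $h=O(1/n)$, the single prior in Corollary~\ref{co:fam}a) is minimax for all $\beta\in(0,q]$ at once.
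\item The proper prior of \citet{BK21} is \eqref{eq:prior} multiplied by $w(f)=\exp\{-|Hf^n|^2/(2n\tau_{poly}^2)\}\le1$. Its posterior is therefore at most $\Pi(\cdot\mid Y)/\!\int w\,d\Pi(\cdot\mid Y)$. If $\|f_0\|_n$ is bounded and $\Pi(\cdot\mid Y)$ concentrates, the denominator is bounded away from zero with probability tending to one. So Theorem~\ref{th:rate} also holds for this prior, uniformly over bounded subsets of $\cH^\beta(L)$. For known variance, $(\theta,\tau^2)$ has the same posterior under both priors. The lower bounds are proved through $\theta$ alone, so they carry over as well.
\item Theorem~\ref{th:rate} thus contains the main theorem of \citet{BK21}. Their conditions A5)a) and A5)b) imply our A3) with $\beta=q$ and $\epsilon_n=\epsilon_n^*(\log n)^{1/2}$. Their tail condition A5)c) and their design condition are not needed.
\end{itemize}

\subsection{Additive models}

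Now let the mean of $Y_i$ be $\sum_{l=1}^pf_{0,l}(x_{il})$, with $p$ fixed and arbitrary covariates $x_{il}\in[0,1]$. Each component has its own spline space, penalty of order $q_l$ and smoothing variance $\tau_l^2\sim\pi_{n,l}$, and the components are independent a priori. The prior is flat on the subspace of $\R^n$ spanned by all polynomial parts. We write $f$ and $f_0$ for the sums of the components.

\begin{theorem}\label{th:add}
Suppose that component $l$ satisfies A1)--A3) with smoothness $\beta_l\le q_l$ and rate $\epsilon_{n,l}$. Then the posterior of $(f,\sigma^2)$ concentrates at rate $\max_l\epsilon_{n,l}$, uniformly over $f_{0,l}\in\cH^{\beta_l}(L)$.
\end{theorem}

No condition on the dependence between the covariates is required.

\section{Lower bounds}\label{sec:lower}

\subsection{The condition on the hyperprior is necessary}

\begin{theorem}\label{th:nec}
Assume A1) and A4).
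\begin{enumerate}[a)]
\item Suppose that the posterior concentrates at rate $\epsilon_n$ over $\cH^\beta$. For every $C_0$ there is a $C$ such that, for all large $n$,
\[
\pi_n([s_n/C,\infty))\ge e^{-CK_n}\,\pi_n((0,C_0t_n]).
\]
If $K_n=o(\omega_n)$, the interval on the left can be replaced by $[s_n/C,Ct_n]$.
\item Let $\pi$ not depend on $n$. The posterior concentrates at rate $\epsilon_n^*$ over $\cH^\beta$ if and only if A3) holds with $\epsilon_n=\epsilon_n^*$.
\end{enumerate}
\end{theorem}

\subsection{No adaptation beyond the order of the penalty}

\begin{theorem}\label{th:sat}
Assume A1) and A4) with $\beta=q$. Let $\pi_n$ be any sequence of hyperpriors for which the posterior concentrates at rate $n^{-q/(2q+1)}$ over $\cH^q$. For every $f_0\in\cH^q\setminus\cP_{q-1}$ there is a $c>0$ with
\[
\E_0\,\Pi\big(\|f-f_0\|_n\le cn^{-q/(2q+1)}\mid Y\big)\to0.
\]
\end{theorem}

This applies even to analytic $f_0$. Hence no hyperprior is minimax both for smoothness $q$ and for some larger smoothness.

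\subsection{The exact rate at a given function}

\begin{theorem}\label{th:ind}
Assume A1) and A4). Let $\pi$ be a fixed Scaled Beta Prime hyperprior ($\iota=0$) or a fixed Inverse Gamma hyperprior ($\iota=1$). For any $f_0$, which may depend on $n$, put
\[
\rho_n=\inf_{t>0}\{\cB(t)+k(t)+\iota/t\}.
\]
If $\log n=o(\rho_n)$ and $\rho_n=o(\omega_n)$, there are $c,C>0$ with
$\E_0\,\Pi(c\rho_n\le n\|f-f_0\|_n^2\le C\rho_n\mid Y)\to1$.
\end{theorem}

\subsection{The default hyperprior for P-splines}

For P-splines, the hyperprior is usually placed on the variance $\tau_P^2=h^{2q-1}\tau^2$ of the unscaled differences \citep{LB04}. The results are known to be sensitive to this choice \citep{JL07,SR14}. The factor $h^{2q-1}$ separates the two families in Corollary~\ref{co:fam}a).

\begin{corollary}\label{co:P}
Consider P-splines and assume A1), A2) and $\log(1/h)=O(\log n)$.
\begin{enumerate}[a)]
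\item With a fixed Scaled Beta Prime prior on $\tau_P^2$, the posterior concentrates at rate $\epsilon_n^*$ over $\cH^\beta$.
\item With a fixed Inverse Gamma prior on $\tau_P^2$, the minimax rate fails under A4) whenever $1/2\le\beta\le q$. For every $f_0\in\cH^\beta$ and every $M$,
$\E_0\,\Pi(\|f-f_0\|_n+|\sigma^2-\sigma_0^2|\le M\epsilon_n^*\mid Y)\to0$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:disc}

With a suitable fixed hyperprior, Bayesian penalized splines adapt at the minimax rate to every smoothness up to the order of the penalty, and this range cannot be enlarged. The hyperprior only has to put enough mass near the optimal smoothing variance. A thin right tail is not needed, and it can be harmful. Among the five families, the Scaled Beta Prime family is the most robust: it covers the whole range, and it tolerates the rescaling that is implicit in P-splines.

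Our results are limited to Gaussian errors and to the empirical norm, and the lower bounds need a regular design. For hyperpriors that depend on $n$, Theorem~\ref{th:nec}a) shows that A3) is necessary only when $K_n=o(\omega_n)$ and $-\log\pi_n((0,C_0t_n])=O(K_n)$. We have not addressed non-Gaussian responses or the coverage of credible sets.

\appendix
\section*{Supplement}

\section{Proofs for Section~\ref{sec:spec}}

Let $\varrho$ be the rank of $H$. The positive $a_j$ are the positive eigenvalues of the form $|(I-H)f^n|^2$ relative to $J$ on $\cS/\cP_{q-1}$. The min-max principle gives two facts.
\begin{itemize}
\item[(E1)] If $|f^n|^2\le sJ(f)$ on a subspace of $\cS$ of codimension at most $r$, then $\#\{j:a_j>s\}\le r$.
\item[(E2)] If $f\mapsto f^n$ is injective and $|f^n|^2\ge sJ(f)$ on a subspace of dimension $r>\varrho$, then $a_{r-\varrho}\ge s$. To see this, intersect the subspace with $\{f:Hf^n=0\}$.
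\end{itemize}
A \emph{group} $G$ is a set of consecutive indices. We write $\mu(G)$ for its size. Its \emph{hull} is the interval from its first to its last design point, and $\ell(G)$ is the length of the hull. Hulls of disjoint groups have disjoint interiors.

\begin{lemma}\label{le:split}
For every group $G$ and integer $r\ge1$, there are at most $2qr$ linear conditions on $f\in\cS$ under which
\[
\sum_{i\in G}f(x_i)^2\le2r^{-2q}\mu(G)\ell(G)^{2q-1}\int_{\mathrm{hull}(G)}(f^{(q)})^2.
\]
\end{lemma}

\begin{proof}
If $\mu(G)\le r$, require $f(x_i)=0$ for $i\in G$. Otherwise split $G$ into at most $r$ groups of size at most $2\mu(G)/r$, and cut these at the $r-1$ equally spaced interior points of the hull. This gives fewer than $2r$ groups $G'$ with $\ell(G')\le\ell(G)/r$. Require $f,\dots,f^{(q-1)}$ to vanish at the first point of each $G'$. Taylor's formula and the Cauchy--Schwarz inequality give $f(x_i)^2\le\ell(G')^{2q-1}\int_{\mathrm{hull}(G')}(f^{(q)})^2$ for $i\in G'$. Now sum over $i$.
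\end{proof}

\begin{lemma}\label{le:step}
Let $\xi'_1<\dots<\xi'_m$ be interior knots with gaps at least $\ell$. There is a $g\in\cS$ with $g=0$ on $[0,\xi'_1]$, $g=1$ on $[\xi'_m,1]$ and $\int(g^{(q)})^2\le4^{q-1}\ell^{1-2q}$.
\end{lemma}

\begin{proof}
Let $M_{i,j}$ be the B-spline of order $j$ with knots $\xi'_i,\dots,\xi'_{i+j}$, normalized to have integral one. Put $g(x)=\int_0^xM_{1,m-1}$. The standard formulas \citep[Chapters IX and X]{dB01} give
\[
0\le M_{i,j}\le\frac j{\xi'_{i+j}-\xi'_i}\le\frac1\ell,\qquad M_{i,j}'=\frac j{\xi'_{i+j}-\xi'_i}(M_{i,j-1}-M_{i+1,j-1})\quad(j\ge2).
\]
So $g^{(q)}$ is a combination of the $M_{i,m-q}$ whose absolute coefficients sum to at most $(2/\ell)^{q-1}$. Each of these has $\int M_{i,m-q}^2\le1/\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:spec}]
a) Subtracting the Taylor polynomial at $0$ shows that $a_1\le\kappa n$. Lemma~\ref{le:split} for $G=\{1,\dots,n\}$ and (E1) give $a_{2qr+1}\le2\kappa nr^{-2q}$ for all $r\ge1$. Hence $a_j\le Cnj^{-2q}$. It follows that $\log\det(I+tA)\le k(t)\int_0^\infty\log(1+Cv^{-2q})\,dv$. Also $x/(1+x)\le\log(1+x)$.

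b) Put $u=t/(e\kappa4^{q-1})$. Call a group $G$ \emph{simple} if $u\mu(G)\ell(G)^{2q-1}\le1$ or if the interior of its hull contains no knot. Singletons and subgroups of simple groups are simple. Working from the left, partition $\{1,\dots,n\}$ into simple groups $G_1,\dots,G_Q$, each as long as possible. Then no union $G_i\cup G_{i+1}$ is simple. We show that $\df(t)\le CQ$ and that $Q\le C\{\Lambda(t)+\log n\}$.

\emph{Step 1: $\df(t)\le CQ$.} If the interior of the hull of $G_i$ contains no knot, then $m$ linear conditions make $f$ vanish on the hull. To every other $G_i$ apply Lemma~\ref{le:split}. On a subspace of codimension at most $(2qr+m)Q$ we obtain $|f^n|^2\le2\kappa u^{-1}r^{-2q}J(f)$. By (E1), with $r$ of order $x^{-1/(2q)}$,
\[
\#\{j:ta_j>x\}\le CQx^{-1/(2q)},\qquad0<x\le1.
\]
Integrating over $x$ gives $\df(t)\le\sum_j\min(1,ta_j)\le CQ$.

\emph{Step 2: step functions.} Let $R$ be the largest integer with $(2R+1)(4m-2)\le Q$. It suffices to prove $R\le\Lambda(t)+C\log n$, and we may assume $R>\varrho$. Merge consecutive $G_i$ into windows $W_1,\dots,W_{2R+1}$, each made of $4m-2$ of them. Let $\mu_i=\mu(W_i)\in[1,n]$.

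The window $W_i$ consists of $2m-1$ consecutive pairs of groups. No pair is simple. So each pair has a knot in the interior of its hull, and has length at least $(u\mu_i)^{-1/(2q-1)}$. Take one knot from each odd-numbered pair. These $m$ knots are separated by the even-numbered pairs. Lemma~\ref{le:step} gives a spline $g_i$ that is $0$ on all earlier windows, is $1$ on all later windows, and satisfies
\[
\int(g_i^{(q)})^2\le4^{q-1}u\mu_i.
\]
The derivatives $g_i^{(q)}$ have disjoint supports.

\emph{Step 3: a determinant.} We have $\prod_{i=1}^{2R}\mu_{i+1}/\mu_i=\mu_{2R+1}/\mu_1\ge1/n$. Hence either the odd or the even indices in $\{1,\dots,2R\}$ form a set $\mathcal I$ of size $R$ with $\prod_{i\in\mathcal I}\mu_{i+1}/\mu_i\ge n^{-1/2}$. For $i\in\mathcal I$, the spline $f=\sum_{j\in\mathcal I}c_jg_j$ equals $\sum_{j\le i}c_j$ on $W_{i+1}$. Therefore
\[
|f^n|^2\ge F_1(c):=\sum_{i\in\mathcal I}\mu_{i+1}\Big(\sum_{j\in\mathcal I,\,j\le i}c_j\Big)^2,\qquad J(f)\le\frac te\,F_2(c),\qquad F_2(c):=\sum_{i\in\mathcal I}\mu_ic_i^2.
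\]
Let $\lambda_1\ge\dots\ge\lambda_R>0$ be the eigenvalues of $F_1$ relative to $F_2$. Taking partial sums is a linear map of determinant one, so $\prod_j\lambda_j=\prod_{i\in\mathcal I}\mu_{i+1}/\mu_i\ge n^{-1/2}$. The Cauchy--Schwarz inequality gives $\lambda_1\le n^2$. By (E2), $ta_j\ge e\lambda_{j+\varrho}$ for $j\le R-\varrho$. Thus
\[
\Lambda(t)\ge\sum_{j=\varrho+1}^R(1+\log\lambda_j)\ge R-\varrho-(2\varrho+\tfrac12)\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:bias}]
If $k(t)<1$, take for $g$ the Taylor polynomial of $f_0$ of degree $\lceil\beta\rceil-1<q$. This gives $\cB(t)\le nL^2/\sigma_0^2$, which suffices.

Otherwise let $k=\min\{k(t),1/h\}\ge1$. Starting at $0$, repeatedly select the first knot at distance at least $1/k$ from the previous one, and merge a short final gap with its neighbour. This gives a subset of the knots, containing $0$ and $1$, with gaps in $[1/k,3/k]$.

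Let $\mathcal Q$ be a quasi-interpolant onto the splines of order $m$ with these knots \citep[Chapter 5, Section 4]{DL93}. It is linear and reproduces polynomials of degree less than $m$. On each knot interval $I$ it satisfies $\sup_I|\mathcal Qf|\le C(m)\sup_{\tilde I}|f|$, where $\tilde I$ is $I$ together with at most $m$ knot intervals on each side. Put $g=\mathcal Qf_0\in\cS$, and let $P$ be the Taylor polynomial of $f_0$ of degree $\lceil\beta\rceil-1$ at a point of $I$. On $I$, both $f_0-P$ and $g-P=\mathcal Q(f_0-P)$ are bounded by $CLk^{-\beta}$. Markov's inequality for the polynomial $g-P$ gives $|g^{(q)}|\le CLk^{q-\beta}$ on $I$. Since $k^{2q}/t\le n$, we obtain $\cB(t)\le Cnk^{-2\beta}$.
\end{proof}

\section{Proofs of the upper bounds}\label{sup:B}

From now on we divide the data by $\sigma_0$ and assume $\sigma_0=1$. In this section we treat the additive model, of which \eqref{eq:model} is the case $p=1$. Constants may depend on $p$.

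Let $H$ project onto the span of all polynomial parts, let $N=n-\operatorname{rank}H$, and let $A_l$ be the matrix $A$ of component $l$. Put
\[
\Gamma=\sum_l\tau_l^2A_l,\qquad\eta=(\sigma^2,\tau_1^2,\dots,\tau_p^2),\qquad V_\eta=\sigma^2I+\Gamma.
\]
The description of the posterior, including \eqref{eq:draw}, is unchanged. Let $\pi$ be the joint prior of the $\tau_l^2$ and $\bar\pi=\nu\otimes\pi$. Let $p_0$ be the density of $N(\theta_0,I)$ and $Z=\int(\varphi_{V_\eta}/p_0)(X)\,\bar\pi(d\eta)$. For a Borel set $T$ of smoothing variances put
\[
b_T=\sup_T\theta_0^\top(I+\Gamma)^{-1}\theta_0+\sup_T\log\det(I+\Gamma).
\]
For $p=1$ and $T=[s,t]$, this equals $\cB(s)+\cD(t)$.

We use two elementary facts. For $0\le S\le I$ and standard normal $z$, we have $\E e^{z^\top Sz/4}\le e^{\tr S/2}$, so
\begin{equation}\label{eq:chi}
\Prob(z^\top Sz>2\tr S+4y)\le e^{-y}.
\end{equation}
Moreover, since $(I+\Gamma)^{-1}\le(I+\tau_l^2A_l)^{-1}$,
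\begin{equation}\label{eq:sub}
\tr\{\Gamma(I+\Gamma)^{-1}\}\le\sum_l\df_l(\tau_l^2).
\end{equation}

\begin{lemma}[Evidence]\label{le:ev}
Let $y>0$ and $Z_0=\nu_n\pi(T)e^{-b_T-y-1}>0$. Then $\Prob_0(Z<Z_0)\le e^{-y}$. Consequently, for every Borel set $G$ and every event $F$ determined by $X$,
\begin{equation}\label{eq:ev}
\E_0\big[1_F\,\Pi(\eta\in G\mid Y)\big]\le e^{-y}+Z_0^{-1}\int_G\Prob_\eta(F)\,\bar\pi(d\eta),
\end{equation}
where $X\sim N(0,V_\eta)$ under $\Prob_\eta$.
\end{lemma}

\begin{proof}
For $\eta\in[1,1+1/n]\times T$ we have $I\le I+\Gamma\le V_\eta\le(1+1/n)(I+\Gamma)$. Hence
\[
\log(\varphi_{V_\eta}/p_0)(X)\ge-\tfrac12(1+b_T)-\theta_0^\top V_\eta^{-1}z.
\]
Apply Jensen's inequality under $\bar\pi$ conditioned on this set. We get $\log Z\ge\log\{\nu_n\pi(T)\}-\frac12(1+b_T)-w^\top z$, where $w$ is the average of $V_\eta^{-1}\theta_0$ and $|w|^2\le b_T$. With probability at least $1-e^{-y}$, we have $w^\top z\le\sqrt{2b_Ty}\le b_T/2+y$. This proves the first claim. The second follows from Fubini's theorem.
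\end{proof}

For $V$ with eigenvalues $v_j>0$, a Gaussian integral gives the Bhattacharyya distance
\[
\Delta(V):=-\log\int\sqrt{\varphi_Vp_0}=\frac12\sum_j\log\cosh\Big(\frac{\log v_j}2\Big)+\frac14\theta_0^\top(I+V)^{-1}\theta_0.
\]
The next lemma uses the familiar device of summing square roots over brackets; see \citet{BSW99} and \citet{Wal04}.

\begin{lemma}[Localization]\label{le:loc}
For all $u,Z_0>0$,
\[
\E_0\big[1\{Z\ge Z_0\}\,\Pi(\Delta(V_\eta)>u\mid Y)\big]\le Cn^{p+1}Z_0^{-1/2}e^{-u/C}.
\]
\end{lemma}

\begin{proof}
Let $G=\{\eta:\Delta(V_\eta)>u\}$. Split $G$ into the shells $\max_j|\log v_j|\in[i,i+1)$ for $i=0,1,\dots$. Write $V_\eta=\sum_{l=0}^pw_l\bar A_l$, where $w_0=\sigma^2$, $\bar A_0=I$, $w_l=\tau_l^2\|A_l\|$ and $0\le\bar A_l\le I$. Here $\|\cdot\|$ is the operator norm. In shell $i$, with $\delta=e^{-i-1}$, we have $V_\eta\ge\delta I$ and $w_l\le1/\delta$.

Split shell $i$ into cells according to the integers $\lfloor n\log(1+w_l/\delta)\rfloor$, $l=0,\dots,p$. There are at most $\{4n(i+1)\}^{p+1}$ cells. Two points $\eta,\eta'$ of one cell satisfy $w_l-w_l'\le(2/n)(\delta+w_l')$. Hence $V_\eta\le(1+c_p/n)V_{\eta'}$ with $c_p=2(p+2)$.

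In each nonempty cell choose a point $\eta'$ and put $\tilde V=(1+c_p/n)V_{\eta'}$. On the cell, $V_\eta\le\tilde V\le(1+c_p/n)^2V_\eta$, and therefore $\varphi_{V_\eta}\le e^{c_p}\varphi_{\tilde V}$. The formula for $\Delta$ gives
\[
\Delta(\tilde V)\ge\frac{\Delta(V_{\eta'})}{1+c_p}-c_p,\qquad\Delta(V_{\eta'})\ge\max\{u,\ i/4-1/2\}.
\]
So $\Delta(\tilde V)\ge(u+i)/C-C$. On $\{Z\ge Z_0\}$,
\[
\Pi(G\mid Y)\le\Pi(G\mid Y)^{1/2}\le CZ_0^{-1/2}\sum_{\text{cells}}(\varphi_{\tilde V}/p_0)^{1/2}(X).
\]
The expectation of each summand is $e^{-\Delta(\tilde V)}$. Summing over the cells and over $i$ proves the claim.
\end{proof}

\begin{lemma}[Identification]\label{le:id}
For every $C'$ there are $c,C>0$ such that $\log n\le y\le cn$ and $\Delta(V_\eta)\le C'y$ imply
\[
\df_l(2\tau_l^2)\le Cy\ \text{ for all }l,\qquad|\sigma^2-1|\le C\sqrt{y/n}\le\tfrac12,\qquad|(I-S_\eta)\theta_0|^2\le Cy.
\]
\end{lemma}

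\begin{proof}
Let $\lambda_j=v_j-\sigma^2$ be the ordered eigenvalues of $\Gamma$. The formula for $\Delta$ gives
\begin{equation}\label{eq:logv}
\sum_j\min\{(\log v_j)^2,|\log v_j|\}\le Cy.
\end{equation}
Since $\tau_l^2A_l\le V_\eta$, we get $\Lambda_l(\tau_l^2/2)\le\sum_j\log_+(v_j/2)\le Cy$. Proposition~\ref{pr:spec}b) yields $\df_l(2\tau_l^2)\le4\df_l(\tau_l^2/2)\le Cy$. By \eqref{eq:sub}, $\sum_j\lambda_j/(1+\lambda_j)\le Cy$.

Add this inequality to \eqref{eq:logv}. For some index $j$, both summands are at most $Cy/N$. If $c$ is small, then $N\ge n/2$, $\lambda_j\le Cy/n$ and $|v_j-1|\le C\sqrt{y/n}$. This proves the claim about $\sigma^2=v_j-\lambda_j$.

Finally, $\sigma^2\in[1/2,2]$ gives $I+V_\eta\le3V_\eta$. Hence
\[
|(I-S_\eta)\theta_0|^2\le\sigma^2\theta_0^\top V_\eta^{-1}\theta_0\le24\Delta(V_\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
We prove \eqref{eq:oracle}, for general $p$, whenever
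\begin{equation}\label{eq:cond}
b_T-\log\pi(T)-\log\nu_n+\log n\le2y\quad\text{for some }T,\qquad\log n\le y\le cn.
\end{equation}
For $p=1$ and $r_n(f_0)\le y\le cn$, this holds for an interval $T$ that nearly attains the infimum in $r_n(f_0)$.

The number $Z_0$ in Lemma~\ref{le:ev} is at least $e^{-Cy}$. By Lemmas~\ref{le:ev} and~\ref{le:loc}, there is a $C'$ such that $G_0=\{\eta:\Delta(V_\eta)\le C'y\}$ has expected posterior mass at least $1-Ce^{-y}$. Lemma~\ref{le:id} applies to every $\eta\in G_0$.

Let $\bar t_l$ be the supremum of $\tau_l^2$ over $G_0$, or $0$ if $A_l=0$. It is finite because $\Lambda_l(\tau_l^2/2)\le Cy$ on $G_0$. Put $\bar\Gamma=2\sum_l\bar t_lA_l$ and $\bar S=\bar\Gamma(I+\bar\Gamma)^{-1}$. This matrix is not random. For $\eta\in G_0$ we have $S_\eta=I-(I+\Gamma/\sigma^2)^{-1}\le\bar S$. By \eqref{eq:sub} and continuity, $\tr\bar S\le Cy$.

By \eqref{eq:chi}, the four variables $z^\top\bar Sz$, $z'^\top\bar Sz'$, $|H\varepsilon|^2$ and $|Hz''|^2$ are at most $Cy$ with probability at least $1-4e^{-y}$. On this event, and for $\eta\in G_0$, every term in \eqref{eq:draw} has squared norm at most $Cy$. Here we used $S_\eta^2\le S_\eta\le\bar S$. Together with the bound on $\sigma^2$, this proves \eqref{eq:oracle}.
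\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:rate} and~\ref{th:add}]
For $p=1$ let $T=[s_n/C,Ct_n]$, as in A3). We have $k(s_n)=\epsilon_n^{-1/\beta}$ and $k(t_n)=K_n$. Propositions~\ref{pr:spec}a) and~\ref{pr:bias} and A2) give $b_T=O(K_n)$. By A1), $-\log\nu_n=O(\log n)$, and $\log n=o(K_n)$. So \eqref{eq:cond} holds with $y$ a constant multiple of $K_n=o(n)$.

In the additive model take the product of these intervals. The variational formula for the bias and the subadditivity of $\log\det(I+\cdot)$ give
\[
\theta_0^\top(I+\Gamma)^{-1}\theta_0\le p\sum_l\cB_l(\tau_l^2),\qquad\log\det(I+\Gamma)\le\sum_l\log\det(I+\tau_l^2A_l),
\]
where $\cB_l$ is the univariate bias function of $f_{0,l}$. So \eqref{eq:cond} holds with $y$ a multiple of $n\max_l\epsilon_{n,l}^2$.
\end{proof}

\section{Proofs of the lower bounds}

In this section $p=1$, and A1) and A4) hold. Recall that $-\log\nu_n=O(\log n)$. Note also that A4) forces $\omega_n=O(n)$.

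\begin{lemma}\label{le:low}
There is a constant $C_1$ with the following property. Let $y_n\to\infty$ and $\mathcal E_n=\{|\theta-\theta_0|^2\le y_n,\ \frac12\le\sigma^2\le2\}$. For every sequence of regression functions:
\begin{enumerate}[i)]
\item If $y_n=o(\omega_n)$, then $\E_0\Pi(\mathcal E_n,\ k(\tau^2)>C_1y_n\mid Y)\to0$.
\item For any $\bar k_n>0$, $\E_0\Pi(\mathcal E_n,\ k(\tau^2)\le\bar k_n,\ |(I-S_\eta)\theta_0|^2>C_1(y_n+\bar k_n)\mid Y)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $q<R\le c\omega_n$. Divide $[0,1]$ into $R$ equal intervals, and each of these into $4m-1$ equal cells. For small $c$, every cell has a knot in its interior and contains at least $cn/R$ design points. In each interval apply Lemma~\ref{le:step} to knots from the cells $1,3,\dots,2m-1$, and again to knots from the cells $2m+1,2m+3,\dots,4m-1$. The difference $g$ of the two splines is supported in the interval, equals one on cell $2m$, and has $\int(g^{(q)})^2\le CR^{2q-1}$. By (E2), $a_{R-q}\ge cnR^{-2q}$.

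It follows that $\df(t)\ge c\min\{k(t),\omega_n\}$ when $k(t)\ge1$ and $n$ is large. If $C_1$ is large, then $\sigma^2\le2$ and $k(\tau^2)>C_1y_n$ imply $\tr S_\eta\ge8y_n$. If also $\sigma^2\ge1/2$, the Gaussian Laplace transform gives
\[
\Pi(|\theta-\theta_0|^2\le y_n\mid\eta,Y)\le e^{y_n}\det(I+2\sigma^2S_\eta)^{-1/2}\le e^{y_n-\tr S_\eta/4}\le e^{-y_n}.
\]

ii) Let $\bar S=\bar tA(I+\bar tA)^{-1}$ with $\bar t=2\bar k_n^{2q}/n$. For the values of $\eta$ in question, $S_\eta\le\bar S$. By Proposition~\ref{pr:spec}a), $\tr\bar S\le C\bar k_n$. By \eqref{eq:chi}, $z^\top\bar Sz$ and $z'^\top\bar Sz'$ are at most $C(y_n+\bar k_n)$ with probability tending to one. The claim follows from \eqref{eq:draw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
a) Let $M$ be the concentration constant for $\cH^\beta(1)$ and put $y_n=M^2K_n$. Let $R=\lfloor\delta\epsilon_n^{-1/\beta}\rfloor$, with $\delta\in(0,1]$ to be chosen. Then $R\to\infty$, $R\le K_n$ and $R=o(\omega_n)$.

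We first construct a function that small values of $\tau^2$ smooth away. Fix $\psi\in C_c^\infty((0,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/3,2/3]$. Let $\psi_i(x)=cR^{-\beta}\psi(Rx-i+1)$ for $i=1,\dots,R$. For small $c$, every sum $\sum_i\pm\psi_i$ lies in $\cH^\beta(1)$. The vectors $\psi_i^n$ are orthogonal, and $|\psi_i^n|^2\asymp nR^{-2\beta-1}$ by A4).

Let $P$ project onto the span of the range of $H$ and of $Uu_1,\dots,Uu_{j_0}$, where the $u_j$ are the ordered eigenvectors of $A$ and $j_0=\lfloor c'R\rfloor$. For uniformly random signs, the mean of $|P\sum_i\pm\psi_i^n|^2$ is
\[
\sum_i|P\psi_i^n|^2\le(q+j_0)\max_i|\psi_i^n|^2\le\tfrac12\sum_i|\psi_i^n|^2,
\]
provided $c'$ is small. So some choice of signs gives an $f_0\in\cH^\beta(1)$ with
\[
cnR^{-2\beta}\le|(I-P)f_0^n|^2\le|f_0^n|^2\le CnR^{-2\beta}.
\]
By Proposition~\ref{pr:spec}a) there is a $c_1\le1$ such that $k(\tau^2)\le c_1R$ implies $\tau^2a_j\le1/2$ for $j>j_0$. If also $\sigma^2\ge1/2$, then
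\[
|(I-S_\eta)\theta_0|^2\ge\tfrac14|(I-P)f_0^n|^2\ge c_2\delta^{-2\beta}K_n.
\]
The constants $c_1,c_2$ do not depend on $\delta$. Choose $\delta$ with $c_2\delta^{-2\beta}>C_1(M^2+1)$.

Under this $f_0$ we have $\E_0\Pi(\mathcal E_n\mid Y)\to1$. By Lemma~\ref{le:low}ii) with $\bar k_n=c_1R$, the set $W=[s_n/C,\infty)$ satisfies $\E_0\Pi(\tau^2\in W\mid Y)\to1$ for large $C$. If $K_n=o(\omega_n)$, Lemma~\ref{le:low}i) gives the same for $W=[s_n/C,Ct_n]$.

Take $T=(0,C_0t_n]$; we may assume $\pi_n(T)>0$. Then $b_T\le|f_0^n|^2+\cD(C_0t_n)=O(K_n)$. Inequality \eqref{eq:ev}, with $y=K_n$ and $F$ the sure event, gives $1-o(1)\le e^{CK_n}\pi_n(W)/\pi_n(T)$. This is the claim.

b) Sufficiency is Theorem~\ref{th:rate}. For necessity, by a) it is enough to find a $C_0$ such that
\[
\Phi(n):=-\log\pi((0,C_0t_n])=O(K_n).
\]
If $\beta\le q-1/2$, then $t_n\ge1$ and this is clear.

Otherwise $t_n=n^{-\vartheta}$ with $\vartheta>0$. Take $f_0=0$. By Lemma~\ref{le:low}i), $\E_0\Pi(\tau^2\le C_0t_n\mid Y)\to1$ for some $C_0$. In particular $\Phi(n)$ is finite. Inequality \eqref{eq:ev} with $T=(0,2C_0t_n]$ gives
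\[
\pi((0,C_0t_n])\ge e^{-CK_n}\pi((0,2C_0t_n])\qquad\text{for }n\ge n_0.
\]
Put $n'=\lceil2^{-1/\vartheta}n\rceil$. Then $t_{n'}\le2t_n$, so $\Phi(n)\le CK_n+\Phi(n')$. After increasing $n_0$, the ratio $n'/n$ stays below a constant less than one. Since $K_n$ is a positive power of $n$, iteration gives a geometric series, and $\Phi(n)\le CK_n+\Phi(n_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
Here $K_n=n^{1/(2q+1)}$ and $s_n=t_n=1/K_n$.

First, $|\theta_0|^2\ge cn$ for large $n$. Otherwise $\|f_0-g_n\|_n\to0$ along a subsequence, with $g_n\in\cP_{q-1}$. Along a further subsequence, the empirical design measures converge weakly. By A4), the limit dominates $c_0$ times Lebesgue measure. So the $g_n$ are bounded, and any limit point of them equals $f_0$. This contradicts $f_0\notin\cP_{q-1}$.

By Theorem~\ref{th:nec}a), the interval $T=[t_n/C,Ct_n]$ satisfies $\pi_n(T)\ge e^{-CK_n}\pi_n((0,t_n])$. By Propositions~\ref{pr:spec}a) and~\ref{pr:bias}, $b_T=O(K_n)$. For $\delta\in(0,1]$ let
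\[
G=\{\sigma^2\le2,\ k(\tau^2)\le\delta K_n\},\qquad F=\{\theta_0^\top X\ge|\theta_0|^2/2\}.
\]
Then $\Prob_0(F)\to1$ and $\bar\pi(G)\le\pi_n((0,t_n])$. For $\eta\in G$ and large $n$, we have $\|V_\eta\|\le C(\delta K_n)^{2q}$. Since $n=K_n^{2q+1}$,
\[
\Prob_\eta(F)\le\exp\{-|\theta_0|^2/(8\|V_\eta\|)\}\le\exp(-c\delta^{-2q}K_n).
\]
By \eqref{eq:ev}, $\E_0\Pi(G\mid Y)\le o(1)+\exp\{(C-c\delta^{-2q})K_n\}$, which tends to zero for small $\delta$. By hypothesis, the posterior of $\sigma^2$ concentrates on $[1/2,2]$. Lemma~\ref{le:low}i) with $y_n=\delta K_n/C_1$ now gives $\E_0\Pi(|\theta-\theta_0|^2\le y_n\mid Y)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ind}]
\emph{Upper bound.} Choose $t\ge1/n$ with $\cB(t)+k(t)+\iota/t\le2\rho_n$. Then $|\log t|=O(\log n)$, so $-\log\pi([t,2t])\le C(\log n+\iota/t)$. Hence $r_n(f_0)=O(\rho_n)=o(n)$, and Theorem~\ref{th:oracle} applies. It also shows that the posterior of $\sigma^2$ concentrates on $[1/2,2]$.

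\emph{Lower bound.} Put $y_n=\delta\rho_n$. The constants below do not depend on $\delta$. By Lemma~\ref{le:low}, it suffices to show that the expected posterior mass of
\[
G=\big\{\tfrac12\le\sigma^2\le2,\ k(\tau^2)\le C_1y_n,\ |(I-S_\eta)\theta_0|^2\le C_1(1+C_1)y_n\big\}
\]
tends to zero. Let $\eta\in G$ and $S=S_\eta$. We have
\[
\cB(\tau^2)\le2\theta_0^\top(I-S)\theta_0=2\theta_0^\top S(I-S)\theta_0+2|(I-S)\theta_0|^2.
\]
The definition of $\rho_n$ therefore gives
\begin{equation}\label{eq:gain}
2\theta_0^\top S(I-S)\theta_0+\iota/\tau^2\ge\rho_n-Cy_n.
\end{equation}
Compare $\eta$ with $\eta'=(\sigma^2,2\tau^2)$. Diagonalizing $A$ shows that $V_\eta^{-1}-V_{\eta'}^{-1}\ge\frac14S(I-S)$ and $\log\det(V_{\eta'}V_\eta^{-1})\le\tr S$. Take $\bar S$ from the proof of Lemma~\ref{le:low}ii), with $\bar k_n=C_1y_n$. Then
\[
\log\frac{\varphi_{V_{\eta'}}(X)}{\varphi_{V_\eta}(X)}\ge\tfrac1{16}\theta_0^\top S(I-S)\theta_0-\tfrac18z^\top\bar Sz-\tfrac12\tr\bar S.
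\]
With probability tending to one, the last two terms are together at least $-Cy_n$. The hyperprior density at $2\tau^2$ is at least $ce^{c\iota/\tau^2}$ times its value at $\tau^2$. By \eqref{eq:gain}, the posterior density at $\eta'$ is at least $c\exp(c\rho_n-Cy_n)$ times the one at $\eta$, simultaneously for all $\eta\in G$. Integrating over $G$ gives $\Pi(G\mid Y)\le C\exp\{-(c-C\delta)\rho_n\}$. This tends to zero for small $\delta$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{co:fam}]
Let $|\log s|=O(\log n)$. Integrating the densities shows that $-\log\pi_n([s,2s])$ is at most
\begin{itemize}\setlength\itemsep{0em}
\item $C\log n$ for the Scaled Beta Prime family,
\item $C(\log n+1/s)$ for the Inverse Gamma family,
\item $C\{\log n+(\gamma s)^\alpha\}$ for the Weibull and Gamma families,
\item $C\log n$ for the Uniform family, provided $2s\le\gamma$.
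\end{itemize}
For $\epsilon_n=\epsilon_n^*$ we have $s_n=K_n^{2q-2\beta-1}$. Thus $1/s_n\le K_n$ for all $\beta\le q$, which proves a). Also, $s_n^\alpha\le K_n$ (or $s_n\le1$ if $\alpha=\infty$) holds exactly when $\beta\ge q-\frac12-\frac1{2\alpha}$. The other rates in b) and c) satisfy $(\gamma s_n)^\alpha\asymp K_n$, or $s_n\asymp\gamma$ in the Uniform case. So A3) holds in every case, with $s$ a constant multiple of $s_n$, and Theorem~\ref{th:rate} applies.

Now let the stated rate differ from $\epsilon_n^*$, and suppose that the posterior concentrates at a rate $\epsilon_n$ of smaller order. We may increase $\epsilon_n$ so that $\epsilon_n\ge\epsilon_n^*$. In all these cases $\pi_n((0,t_n])\to1$. The Weibull and Gamma families satisfy $\pi_n([s,\infty))\le C\exp\{-c(\gamma s)^\alpha\}$. So Theorem~\ref{th:nec}a) gives $(\gamma s_n)^\alpha=O(K_n)$, and in the Uniform case it gives $s_n=O(\gamma)$. As $s_n$ is a negative power of $\epsilon_n$ and $K_n$ a positive one, this forces $\epsilon_n$ to be at least a multiple of the stated rate. This is a contradiction.
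\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:P}]
Let $\epsilon_n=\epsilon_n^*$.

a) We have $|\log(h^{2q-1}s_n)|=O(\log n)$, so $-\log\pi_n([s_n,2s_n])=O(\log n)$ and A3) holds.

b) Define $t$ by $k(t)=C_1M^2K_n$. By Lemma~\ref{le:low}i), it suffices to show that $\E_0\Pi(\tau^2\le t\mid Y)\to0$. Put $u=h^{2q-1}t$. Then $1/u\asymp(hK_n)^{1-2q}K_n^{2\beta}$. Since $hK_n\to0$ and $\beta\ge1/2$, we get $K_n=o(1/u)$. For $T=[4t,8t]$ we have $b_T=O(K_n)$, and the Inverse Gamma law gives
\[
\pi_n((0,t])\le Ce^{-\gamma/(2u)},\qquad\pi_n(T)\ge ce^{-\gamma/(4u)}.
\]
By \eqref{eq:ev}, $\E_0\Pi(\tau^2\le t\mid Y)\le o(1)+C\exp\{CK_n-\gamma/(4u)\}\to0$.
\end{proof}

\end{document}
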